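# The Sample Complexity of Overcomplete Independent Component Analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how many samples are needed to learn the mixing matrix in independent component analysis with $m$ sensors and $p\gg m$ sources. The mixing matrix is typical, in the sense of a Gaussian ensemble, and the source law is any non-Gaussian law with finite Fisher information and a Poincaré inequality. For $p$ polynomial in $m$, the number of noiseless samples needed for column error $\epsilon$ is of order $m(p/m)^q/\epsilon^2$. Here $q\ge3$ is the lowest order at which the sources have a nonzero cumulant and $p\ll m^{q-1}$. For Laplace sources this is $p^4/(m^3\epsilon^2)$ until $p$ reaches $m^3$, where it jumps to $p^6/(m^5\epsilon^2)$. The upper and lower bounds agree up to constants, except in polylogarithmic windows around the jumps and, when $p$ is near or above $m^{q/2}$, at polynomially small $\epsilon$. Gaussian noise of any level is also covered. The lower bound reveals the low-order Kronecker moments of the mixing matrix as side information and shows that most degrees of freedom remain hidden.

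**Index Terms:** Cumulants, independent component analysis, minimax bounds, overcomplete representations, side information.

## I. Introduction

Independent component analysis (ICA) represents a signal $y\in\mathbb R^m$ as a mixture $Ax$ of $p$ independent sources, and seeks the mixing matrix $A\in\mathbb R^{m\times p}$ from samples of $y$ [1]. The model is *overcomplete* when $p>m$. This case arises in the learning of redundant representations [2] and in causal inference with hidden variables [3]. The sources can then no longer be computed from the observations. Still, $A$ is identifiable if no source is Gaussian and no two columns are parallel [4].

Many algorithms recover $A$ from higher-order statistics [5]–[7], but the number of samples that the problem itself requires has been unknown. It is known for square matrices [8]. For overcomplete matrices in high dimension, we are not aware of any lower bound that grows with the ratio $p/m$. This paper gives such a bound, together with an estimator that attains it.

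### A. Our Contributions

Let $\sigma^2\ge0$ be the noise variance, $N$ the sample size, and $\lambda=p/m+\sigma^2$. Error is measured by the mean squared distance between matched columns.

- **Lower bound.** Fix $q\ge3$, and let $r$ be the highest order below $q$ at which the sources have a nonzero cumulant. If $p\gg m^{r-1}$, every estimator has risk of order at least $\min\{1,m\lambda^q/N\}$ on every class that contains most mixing matrices (Theorem 1).
- **Upper bound.** If the $q$th cumulant is nonzero and $p\ll m^{q-1}$, one estimator has risk $O(m\lambda^q/N)$ without any initialization, up to an additive term of about $p/m^{q-1}$. That term is absent when $p\ll m^{q/2}$ (Theorem 2).

Together these show that for $p=m^\gamma$ the sample complexity exponent is a piecewise linear function of $\gamma$ with jumps. They also show that polynomially many samples do not suffice once $p$ is superpolynomial in $m$.

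### B. Relationship to Previous Work

Auddy and Yuan [8] showed that the minimax column error for $p=m$ has order $\sqrt{m/N}$. For $p>m$, Goyal, Vempala and Xiao [6] proved polynomial sample bounds under a conditioning assumption. The closest upper bound is that of Anandkumar, Ge and Janzamin [7]. They use the fourth cumulant, assume $p\ll m^2$ and a warm start, and need $p^2+p^4/m^3$ samples up to logarithms. Our results remove the term $p^2$, the logarithms and the warm start, extend the range to $p\ll m^3$, and prove that $p^4/m^3$ is optimal for symmetric sources. Known lower bounds for overcomplete ICA concern a fixed number of sensors, where exponentially many samples can be necessary [9], [10].

Our lower bound borrows the use of side information from the method of Shakeri, Bajwa and Sarwate for Kronecker-structured dictionaries [11], which builds on Jung, Eldar and Görtz [12]. They perturb a reference dictionary at random, give the estimator side information, and compare the information per sample with the number of degrees of freedom. Their side information is the coefficient matrix or its support. In ICA, revealing the coefficients gives only the bound $m\sigma^2/N$, which vanishes without noise. We instead reveal the Kronecker moments $\sum_ja_j^{\otimes s}$ of low order, which have few degrees of freedom. Where they use Fano's inequality, we use a weighted van Trees inequality [13], restricted to directions that preserve the side information, as in constrained Cramér–Rao bounds [14].

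Several other ideas are borrowed. Counting low-order moments to obtain lower bounds appears in work on Gaussian mixtures [15], and the role of the first informative moment is familiar from multi-reference alignment [16]. Lemma 1 combines Barbour's cumulant expansion [17] with the construction of Stein kernels from a Poincaré inequality [18], [19]. The scores in Lemma 2 are those used in Fisher information inequalities for linear maps [20]. The estimator uses the median-of-means principle [21].

### C. Notational Convention and Preliminaries

The columns of $A$ are $a_1,\dots,a_p$, and $A_S$ is the submatrix with columns in $S$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, and $\circ$ for entrywise powers. We put $n=mp$ and identify $\mathbb R^{m\times p}$ with $\mathbb R^n$. The derivative with respect to $A$ in direction $V$ is $\partial_V$. Unless called absolute, constants $c,C$ depend only on $q$ and the source law.

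The *Kronecker moment* of order $s$ is
$$M_s(A)=\sum_{j=1}^p a_j^{\otimes s}.$$
We view a tensor $H$ as a multilinear form and write $H[u^s]$ for $H[u,\dots,u]$. We use the following known facts.

- **(F1)** [22] For a symmetric tensor of order $q$, the norm $\|H\|=\sup_{|u|=1}|H[u^q]|$ equals the supremum of $|H[u_1,\dots,u_q]|$ over unit vectors.
- **(F2)** [23, Cor. 5.35] The singular values of a standard Gaussian $k\times k'$ matrix, $k\le k'$, lie within $\sqrt k+t$ of $\sqrt{k'}$ with probability at least $1-2e^{-t^2/2}$.
- **(F3)** [24] If $X_j$ are independent positive semidefinite $D\times D$ matrices with $\|X_j\|\le\Lambda$ and $\sum_j\mathbb EX_j\succeq\frac34I$, then $\sum_jX_j\succeq\frac14I$ with probability at least $1-De^{-1/(6\Lambda)}$.
- **(F4)** [25, Prop. 1.3.1] If $W$ is standard Gaussian and $U$ is a Lipschitz vector field, then $\mathbb E(\langle U,W\rangle-\operatorname{div}U)^2\le\mathbb E|U|^2+\mathbb E\|\nabla U\|_F^2$.
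- **(F5)** [23, Thm. 5.62] Let $u_1,\dots,u_p\in\mathbb R^k$, $p\le k$, be independent unit vectors with $\mathbb Eu_ju_j^\top=I/k$. Their Gram matrix $K$ satisfies $\mathbb E\|K-I\|\le C\big(\log p\cdot\mathbb E\max_j\sum_{i\ne j}\langle u_i,u_j\rangle^2\big)^{1/2}$.

Section II sets up the problem, Section III proves the lower bound, and Section IV gives the estimator. Section V derives the sample complexity, and Section VI concludes. The lemmas are proved in the appendix.

## II. Problem Formulation

We observe $N$ independent samples
$$y_t=Ax_t+\sigma z_t,\qquad t=1,\dots,N. \tag{1}$$
The entries of $x_t\in\mathbb R^p$ are independent with a known law $\mu$, and $z_t\sim\mathcal N(0,I_m)$ is independent of $x_t$. Standard ICA is the case $\sigma=0$.

### A. Minimax Risk

We disregard the order and signs of the columns, and use the loss
$$d^2(\hat A,A)=\min_{\pi}\ \min_{\varsigma\in\{\pm1\}^p}\ \frac1p\sum_{j=1}^p|\varsigma_j\hat a_{\pi(j)}-a_j|^2,$$
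where $\pi$ ranges over permutations. The minimax risk over a Borel class $\mathcal A$ is
$$\varepsilon^*(\mathcal A)=\inf_{\hat A}\ \sup_{A\in\mathcal A}\ \mathbb E\,d^2(\hat A,A).$$

The class must be restricted, since nearly parallel columns are hard to separate. Let $\nu$ be the law of a matrix with independent $\mathcal N(0,1/m)$ entries. The upper bound holds on an explicit class whose $\nu$-measure tends to one. The lower bound holds on *every* class of $\nu$-measure close to one, so it is not caused by a few exceptional matrices.

### B. Source Distribution

The law $\mu$ has mean zero and variance one. Its cumulants are $\kappa_s$, so $\kappa_2=1$. For $s\ge3$, the $s$th cumulant tensor of $y$ is $\kappa_sM_s(A)$. The lower bound uses the following regularity condition.

**Assumption S.** The law $\mu$ has an absolutely continuous density $f_\mu$, whose score $\psi=-f_\mu'/f_\mu$ satisfies $I_\mu=\mathbb E\psi^2<\infty$. Moreover, $\operatorname{Var}_\mu h\le C_P\,\mathbb E_\mu(h')^2$ for all smooth $h\in L^2(\mu)$.

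Under this assumption $\mu$ has an exponential moment, and $I_\mu\ge1$. Log-concave laws satisfy the Poincaré inequality [26], so the Laplace, logistic and Gumbel laws are all covered.

## III. Lower Bound

Fix an integer $q\ge3$, and define
$$\mathcal K=\{2\le s<q:\kappa_s\ne0\},\qquad r=\max\mathcal K,\qquad T(A)=(M_s(A))_{s\in\mathcal K}.$$

**Theorem 1.** *There is an absolute constant $c_0>0$ with the following property. Let $\mu$ satisfy Assumption S, and let $C_0=C_0(\mu,q)$ be large enough. Suppose that $m\ge C_0$, $p\le e^{c_0m}$, and*
$$p\ge C_0m\quad\text{if }r=2,\qquad\qquad p\ge C_0m^{r-1}\log m\quad\text{if }r\ge3. \tag{2}$$
*Then for every $\sigma\ge0$, every $N\ge1$, and every class with $\nu(\mathcal A)\ge1-c_0$,*
$$\varepsilon^*(\mathcal A)\ \ge\ c_0\min\Big\{1,\ \frac{m\lambda^q}{C_0N}\Big\}.$$
*The bound holds even if the estimator is given $T(A)$ exactly.*

*Outline of Proof:* We draw $A$ as a small random perturbation of a revealed reference matrix, and we also reveal $T(A)$. This fixes at most $2m^r$ of the $mp$ degrees of freedom. The remaining directions form the space
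$$\mathcal V(A)=\{V:\ \partial_VM_s(A)=0\text{ for all }s\in\mathcal K\}.$$
Along $\mathcal V(A)$, a cumulant expansion of the score loses all its terms of order below $q$. The remainder contains $q$ derivatives. The other sources act as noise of variance about $\lambda$, so each derivative costs a factor $\lambda^{-1/2}$. One sample therefore carries information about $\lambda^{-q}$ per direction. Since $\mathcal V(A)$ varies with $A$, we must also control how fast it turns.

The first lemma gives the expansion. Write $C_b^\infty$ for the smooth functions that are bounded together with all their derivatives.

**Lemma 1.** *There is $\tau\in L^2(\mu)$ with $\mathbb E\tau^2\le C_P^{q-1}$ such that, for $x\sim\mu$ and all $h\in C_b^\infty(\mathbb R)$,*
$$\mathbb E[xh(x)]=\sum_{s=2}^{q-1}\frac{\kappa_s}{(s-1)!}\,\mathbb Eh^{(s-1)}(x)+\mathbb E[\tau(x)h^{(q-1)}(x)].$$

Fix a partition of $\{1,\dots,p\}$ into sets $S_0,\dots,S_q$ whose sizes differ by at most one. Call $A$ *regular* if, for all $j$ and $l$,
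$$|a_j|\le3,\qquad A_{S_l}A_{S_l}^\top\succeq\frac{p}{16(q+1)m}\,I.$$

**Lemma 2.** *For regular $A$ there is a random matrix $R\in\mathbb R^{m\times p}$, defined jointly with one sample $y$, such that $\mathbb ER=0$, $\mathbb E\|R\|_F^2\le C_1n\lambda^{-q}$, and*
$$\partial_V\,\mathbb EF(y)=\mathbb E\big[F(y)\langle V,R\rangle\big]\qquad\text{for all }V\in\mathcal V(A),\ F\in C_b^\infty(\mathbb R^m).$$
*Here $C_1=C_1(\mu,q)$, and $R$ depends measurably on $A$.*

**Lemma 3.** *Under the size conditions of Theorem 1, there is a Lipschitz, compactly supported map $G\mapsto P(G)$ from $\mathbb R^n$ to the symmetric $n\times n$ matrices, with $0\preceq P\preceq I$, such that:*

1. *$P(G)=0$ unless $G/\sqrt m$ is regular, and the range of $P(G)$ lies in $\mathcal V(G/\sqrt m)$;*
2. *for standard Gaussian $G$, $\ \mathbb E\operatorname{tr}P\ge n/4$ and $\mathbb E\sum_{k=1}^n\|\partial_kP\|_F^2\le3n$.*

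The last lemma uses the reference matrix to label the estimated columns.

**Lemma 4.** *Let $0<\delta\le1/20$. Suppose that the $2p$ vectors $\pm a_j$ are pairwise at distance at least $1$, and that $|a_j-\bar a_j|\le2\delta$ for all $j$. Given $\hat A$, let $\tilde a_j$ be the first of $\pm\hat a_1,\dots,\pm\hat a_p$ within distance $4\delta$ of $\bar a_j$, or $\bar a_j$ if there is none. Then $\sum_j|\tilde a_j-a_j|^2\le18p\,d^2(\hat A,A)$.*

*Proof of Theorem 1:* Let $G_0$ and $W$ be independent standard Gaussian $m\times p$ matrices, and put
$$\delta^2=\min\Big\{\frac1{400},\frac{m\lambda^q}{C_1N}\Big\},\qquad G=\sqrt{1-\delta^2}\,G_0+\delta W,\qquad A=\frac G{\sqrt m}.$$
Then $A\sim\nu$. We first show that every function $\hat W$ of $(G_0,T(A),y_1,\dots,y_N)$ satisfies
$$\mathbb E\|\hat W-W\|_F^2\ge n/100. \tag{3}$$
By density in $L^2$, we may assume that $\hat W$ is smooth and compactly supported.

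Let $\Phi=\mathbb E[\hat W\mid G_0,W]$ and $P=P(G)$. Define $\xi\in\mathbb R^n$ by $\xi_i=\sum_k(P_{ik}W_k-\partial P_{ik}/\partial W_k)$. Gaussian integration by parts in $W$ gives
$$\mathbb E\langle W-\hat W,\xi\rangle=\mathbb E\langle W-\Phi,\xi\rangle=\mathbb E\operatorname{tr}P-\mathbb E\sum_i\langle Pe_i,\nabla_W\Phi_i\rangle. \tag{4}$$

The vector $Pe_i$ lies in $\mathcal V(A)$, so $T(A)$ has zero derivative along it. Let $R^{(1)},\dots,R^{(N)}$ be the matrices of Lemma 2 for the $N$ samples. Let $R^\Sigma$ be their sum, set to zero if $A$ is not regular. Applying Lemma 2 to each sample in turn gives
$$\langle Pe_i,\nabla_W\Phi_i\rangle=\frac\delta{\sqrt m}\,\mathbb E\big[\hat W_i\langle Pe_i,R^\Sigma\rangle\mid G_0,W\big].$$
Since $\mathbb E[R^\Sigma\mid G_0,W]=0$, we may replace $\hat W_i$ by $\hat W_i-W_i$ here. Then (4) becomes
$$\mathbb E\operatorname{tr}P=\mathbb E\Big\langle W-\hat W,\ \xi-\frac\delta{\sqrt m}PR^\Sigma\Big\rangle. \tag{5}$$

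By (F4) and Lemma 3, $\mathbb E|\xi|^2\le n+3\delta^2n\le2n$. Given $A$, the matrices $R^{(t)}$ are independent and centered, so
$$\frac{\delta^2}m\,\mathbb E|PR^\Sigma|^2\le\frac{\delta^2}m\,NC_1n\lambda^{-q}\le n.$$
The Cauchy–Schwarz inequality in (5) now gives $n/4\le(1+\sqrt2)\sqrt n\,(\mathbb E\|\hat W-W\|_F^2)^{1/2}$, which proves (3).

Now take any estimator $\hat A$. Put $\bar A=\sqrt{1-\delta^2}\,G_0/\sqrt m$, form $\tilde A$ as in Lemma 4, and let $\hat W=\sqrt m(\tilde A-\bar A)/\delta$. The columns of $\hat W$ have norm at most $4\sqrt m$, so $\mathbb E\|\hat W-W\|_F^4\le Cn^2$ with $C$ absolute.

Let $\mathcal E$ be the event that $A\in\mathcal A$, that $|w_j|\le2\sqrt m$ for all $j$, and that the vectors $\pm a_j$ are pairwise at distance at least $1$. Each of the $O(p^2)$ norm conditions fails with probability at most $e^{-cm}$, with $c$ absolute. So $\mathbb P(\mathcal E^c)\le2c_0$ when $c_0$ is small and $m$ is large. By the Cauchy–Schwarz inequality, $\mathcal E^c$ then contributes at most $n/200$ to (3). Lemma 4 applies on $\mathcal E$, and hence
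$$\sup_{A\in\mathcal A}\mathbb E\,d^2(\hat A,A)\ \ge\ \mathbb E[d^2(\hat A,A)\mathbf 1_{\mathcal E}]\ \ge\ \frac{\delta^2}{18n}\cdot\frac n{200}=\frac{\delta^2}{3600}.\qquad\blacksquare$$

## IV. Converse

We now show that the lower bound is attained. Throughout this section,
$$L=\log m,\qquad\beta=L^{q-1}\sqrt{p/m^{q-1}}.$$

**Theorem 2.** *Let $q\ge3$. Suppose that $\mu$ has a finite moment of order $2q$ and that $\kappa_q\ne0$. Let $m$ be large and $m\le p\le m^{q-1}/L^{2q}$. There is a class $\mathcal A$, with $\nu(\mathcal A)\to1$ as $m\to\infty$ uniformly in $p$, such that for all $\sigma\ge0$ and $N\ge1$,*
$$\varepsilon^*(\mathcal A)\le C\min\Big\{1,\ \frac{m\lambda^q}N+\beta^2\Big\}.$$
*If in addition $p\le m^{q/2}/L^{2q}$, the term $\beta^2$ can be deleted.*

### A. The Class of Mixing Matrices

Let $\bar M(A)=M_q(A)-p\,\mathbb Ea^{\otimes q}$, where $a\sim\mathcal N(0,I/m)$. Fix a small constant $\omega=\omega(q)>0$. The class $\mathcal A$ consists of the matrices with the following properties.

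- **(P1)** $\big||a_j|-1\big|\le\omega$ for all $j$, $\ |\langle a_i,a_j\rangle|\le L/\sqrt m$ for $i\ne j$, and $\|A\|^2\le9p/m$.
- **(P2)** $|\bar M(A)[u^q]|\le\max_j|\langle a_j,u\rangle|^{q-2}+\omega$ for all unit vectors $u$.
- **(P3)** For each $j$, the matrix $(\bar M(A)-a_j^{\otimes q})[\,\cdot\,,\cdot\,,a_j^{q-2}]$ has norm at most $\beta$.

When $p\le m^{q/2}/L^{2q}$, we add two more.

- **(P4)** $(A^\top A)^{\circ(q-1)}\succeq(2q)^{-q}I$.
- **(P5)** $\sum_j\phi(|\langle a_j,u\rangle|)\le2\omega$ for all unit vectors $u$, where $\phi(t)=t^{q-1}\min\{t,\omega\}$.

Property (P2) says that the centered moment is large only near the columns. Property (P3) says that the other columns barely disturb it there.

**Lemma 5.** *For each fixed $\omega>0$, $\nu(\mathcal A)\to1$ uniformly over the stated range of $p$.*

**Lemma 6.** *If $\omega$ is small enough and $m$ is large, there is $\eta_0=\eta_0(q)>0$ with the following property. Let $A,B\in\mathcal A$ and $\eta=\|M_q(B)-M_q(A)\|\le\eta_0$. Then $d(B,A)\le C(\eta+\beta)$. If (P4) and (P5) are imposed, then $d(B,A)\le C\eta$.*

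### B. The Estimator

Let $\mathcal U$ be a $1/(2q)$-net of the unit sphere with at most $(1+4q)^m$ points. Let $k=\lceil m\log_2(1+4q)\rceil$. If $N<qk$, output any member of $\mathcal A$. Otherwise proceed in two steps.

*a) Cumulant estimate:* From $q$ samples, form the statistic
$$\sum_{\pi}(-1)^{|\pi|-1}(|\pi|-1)!\prod_{i=1}^{|\pi|}\langle u,y_i\rangle^{|\pi_i|}, \tag{6}$$
where $\pi=\{\pi_1,\pi_2,\dots\}$ ranges over the set partitions of $\{1,\dots,q\}$. By the moment–cumulant formula, its mean is $\kappa_qM_q(A)[u^q]$. Divide the data into $k$ blocks, each containing $\lfloor N/(qk)\rfloor$ disjoint $q$-tuples. Average (6) within each block, and let $\hat\kappa(u)$ be the median of the $k$ averages.

*b) Matrix estimate:* Output a minimizer $\hat A$, over the compact set $\mathcal A$, of
$$B\mapsto\max_{u\in\mathcal U}\big|\kappa_qM_q(B)[u^q]-\hat\kappa(u)\big|.$$

*Proof of Theorem 2:* The loss is at most $9$ on $\mathcal A$, which settles the case $N<qk$.

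By (P1) and Rosenthal's inequality, $\mathbb E\langle u,y\rangle^{2q}\le C\lambda^q$ for unit $u$. Hence (6) has variance at most $C\lambda^q$, and each block average has variance at most $\theta^2=Cm\lambda^q/N$. Let $\Delta$ be the largest error of $\hat\kappa(u)$ over $u\in\mathcal U$. The median errs by more than $t\theta$ only if at least half of the blocks do. Chebyshev's inequality and a union bound give, for $t\ge1$,
$$\mathbb P(\Delta>t\theta)\le|\mathcal U|\,2^kt^{-k}\le(4/t)^k.$$
Therefore $\mathbb E\Delta^2\le C\theta^2$.

By (F1), every symmetric tensor $H$ of order $q$ satisfies $\|H\|\le2\max_{u\in\mathcal U}|H[u^q]|$. Since $A$ is feasible in step b), it follows that $\eta=\|M_q(\hat A)-M_q(A)\|\le4\Delta/|\kappa_q|$. If $\eta\le\eta_0$, apply Lemma 6. Otherwise $d^2(\hat A,A)\le9\eta^2/\eta_0^2$. Taking expectations proves both bounds, and Lemma 5 gives the measure of $\mathcal A$. $\blacksquare$

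## V. Discussion

A non-Gaussian law satisfying Assumption S has infinitely many nonzero cumulants, by Marcinkiewicz's theorem [27]. The order $q$ in the next statement therefore exists.

**Corollary 1.** *Let $\mu$ be non-Gaussian and satisfy Assumption S. Fix $\gamma>1$ such that $\gamma+1$ is not the order of a nonzero cumulant. Let*
$$p=\lceil m^\gamma\rceil,\qquad q=\min\{s>\gamma+1:\kappa_s\ne0\},$$
*and let $\mathcal A$ be the class of Theorem 2. For large $m$, the least $N$ with $\varepsilon^*(\mathcal A)\le\epsilon^2$ is*
$$\Theta\Big(\frac{m\,(p/m+\sigma^2)^q}{\epsilon^2}\Big)$$
*whenever $C\beta\le\epsilon\le c$. If $\gamma<q/2$, this holds for all $0<\epsilon\le c$. No class of $\nu$-measure at least $1-c_0$ has a smaller order of sample complexity.*

*Proof:* We have $r-1<\gamma<q-1$, so both theorems apply. $\blacksquare$

Table I lists the first cases. In the table, $\ll$ hides a polylogarithmic factor.

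**Table I.** Sample complexity at constant accuracy, without noise.

| Sources | Range of $p$ | Order $q$ | Samples |
|---|---|---|---|
| Laplace, logistic | $C_0m\le p\ll m^3$ | 4 | $p^4/m^3$ |
| Laplace, logistic | $m^3\ll p\ll m^5$ | 6 | $p^6/m^5$ |
| Gumbel | $C_0m\le p\ll m^2$ | 3 | $p^3/m^2$ |
| Gumbel | $m^2\ll p\ll m^3$ | 4 | $p^4/m^3$ |
| Gumbel | $m^3\ll p\ll m^4$ | 5 | $p^5/m^4$ |

**The jumps.** A cumulant of order $s$ has about $m^s$ entries, so it cannot determine $mp$ parameters once $p\gg m^{s-1}$. Theorem 1 shows that no other feature of the data can stand in for it at a cost below that of the next nonzero cumulant. For Laplace sources, a polylogarithmic change of $p$ around $m^3$ raises the sample complexity from about $m^9$ to about $m^{13}$.

**Comparison with revealed coefficients.** The bounds of [11], [12] that reveal the coefficients scale as $m\sigma^2/N$ per column. With dense hidden coefficients the risk is $m(p/m+\sigma^2)^q/N$. Overcompleteness thus acts like additional noise of variance $p/m$, and the total enters to the power $q\ge3$.

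**The limit of polynomial learnability.** Suppose that $\log p/\log m\to\infty$ and $p\le e^{c_0m}$. Theorem 1 then applies to every fixed $q$, with the same $c_0$. So for any $N=p^{O(1)}$, the risk is at least $c_0$ for large $m$.

**What is not settled.** The bounds do not match in polylogarithmic windows around the jumps. For $p>m^{q/2}/L^{2q}$, the upper bound is not shown to be tight at accuracies finer than $\beta$. The lower bound needs $p\ge C_0m$, and Assumption S excludes uniform and discrete sources.

## VI. Conclusion

We determined the sample complexity of overcomplete ICA for typical mixing matrices with polynomially many sources. It is governed by the first nonzero cumulant that has enough entries to determine the matrix. The lower bound follows from revealing all cumulants of lower order and measuring the information left in the directions they do not constrain. The matching estimator takes exponential time, and the number of samples needed by polynomial-time methods remains open.

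## Appendix

*Proof of Lemma 1:* Define
$$\mathcal L(h)=\mathbb E[xh(x)]-\sum_{s=2}^{q-1}\frac{\kappa_s}{(s-1)!}\mathbb Eh^{(s-1)}(x).$$
For small $t$ we have $\mathbb E[xe^{tx}]=\mathbb Ee^{tx}\sum_{s\ge2}\kappa_st^{s-1}/(s-1)!$. Comparing Taylor coefficients shows that $\mathcal L$ vanishes on polynomials of degree at most $q-2$.

Given $h\in C_b^\infty$, subtract such a polynomial to obtain a function $g$ with $\mathbb Eg^{(i)}=0$ for $0\le i\le q-2$. This is possible because the equations are triangular. Then $\mathcal L(h)=\mathcal L(g)=\mathbb E[xg(x)]$. Applying the Poincaré inequality $q-1$ times gives
$$|\mathcal L(h)|^2\le\mathbb Eg^2\le C_P^{q-1}\,\mathbb E\big(h^{(q-1)}\big)^2.$$
So $h^{(q-1)}\mapsto\mathcal L(h)$ is a well-defined bounded functional on a subspace of $L^2(\mu)$. The Hahn–Banach and Riesz theorems provide $\tau$. $\blacksquare$

*Proof of Lemma 2:* We have $\partial_V\mathbb EF(y)=\sum_j\mathbb E[x_j\langle v_j,\nabla F(y)\rangle]$. Apply Lemma 1 to the variable $x_j$ in the $j$th term, holding the others fixed. Since $\nabla^sF$ is symmetric,
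$$\partial_V\mathbb EF(y)=\sum_{s=2}^{q-1}\frac{\kappa_s}{s!}\big\langle\mathbb E\nabla^sF(y),\ \partial_VM_s(A)\big\rangle+\sum_j\mathbb E\Big[\tau(x_j)\,\nabla^qF(y)[v_j,a_j^{q-1}]\Big]. \tag{7}$$
The first sum vanishes for $V\in\mathcal V(A)$.

Put $\sigma'=\sigma/\sqrt{q+1}$. Write $y=\sum_{l=0}^qy^{(l)}$, where $y^{(l)}=A_{S_l}x_{S_l}+\sigma'z^{(l)}$ and the $z^{(l)}$ are independent standard Gaussian vectors. Define
$$\Gamma_l=A_{S_l}A_{S_l}^\top+\sigma'^2I,\qquad\rho_l=\Gamma_l^{-1}\big(A_{S_l}\psi(x_{S_l})+\sigma'z^{(l)}\big),$$
with $\psi$ applied entrywise. Integration by parts in $x_{S_l}$ and $z^{(l)}$ gives
$$\mathbb E\nabla\varphi(y^{(l)})=\mathbb E[\varphi(y^{(l)})\rho_l]\qquad\text{for }\varphi\in C_b^\infty. \tag{8}$$
The vectors $\rho_l$ are independent and centered. Since $A$ is regular,
$$\mathbb E\rho_l\rho_l^\top\preceq I_\mu\Gamma_l^{-1}\preceq(C/\lambda)I.$$

For each $j$, let $l_1,\dots,l_q$ index the $q$ groups that do not contain $j$. Use (8) once in each of these groups, removing one derivative each time. The $j$th term of the last sum in (7) becomes $\mathbb E[F(y)\langle v_j,R_j\rangle]$, where
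$$R_j=\tau(x_j)\Big(\prod_{i=2}^q\langle\rho_{l_i},a_j\rangle\Big)\rho_{l_1}.$$
The factors are independent. Hence $\mathbb ER_j=0$ and
$$\mathbb E|R_j|^2\le C_P^{q-1}(9C/\lambda)^{q-1}\cdot Cm/\lambda.$$
Take $R$ to have columns $R_j$. $\blacksquare$

*Proof of Lemma 3:* Let $g$ be a standard Gaussian vector in $\mathbb R^m$. A polynomial $h$ of degree at most $k\le r$ satisfies
$$\mathbb E|\nabla h(g)|^2\le k\,\mathbb Eh(g)^2,\qquad h(w)^2\le C(m+|w|^2)^k\,\mathbb Eh(g)^2\quad(w\in\mathbb R^m). \tag{9}$$
Both inequalities follow from the Hermite expansion. For the second, use the Cauchy–Schwarz inequality together with $\mathrm{He}_s(t)^2\le C(1+t^2)^s$ and $\sum_{|\alpha|=s}\prod_i(1+w_i^2)^{\alpha_i}\le(m+|w|^2)^s$.

Let $\mathcal F$ be the span of the homogeneous polynomials with degree in $\mathcal K$. Give it the inner product $\mathbb E\langle\nabla f(g),\nabla f'(g)\rangle$, and let $f_1,\dots,f_D$ be an orthonormal basis. Then $D\le2m^r$, so (2) gives $D\le n/(128r)$ when $C_0$ is large.

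Let $J(G)$ be the $D\times n$ matrix whose $\alpha$th row is $p^{-1/2}(\nabla f_\alpha(g_j))_{j\le p}$. Its kernel is $\mathcal V(G/\sqrt m)$. Let $\mathcal G$ be the compact set of $G$ such that, for all $j$ and $l$,
$$|g_j|\le2\sqrt m,\qquad G_{S_l}G_{S_l}^\top\succeq\frac p{4(q+1)}I,\qquad JJ^\top\succeq\frac14I.$$

*1) The set $\mathcal G$ has probability at least $1/2$.* The first two conditions hold with probability $1-o(1)$, by (F2) and the bounds on $p$. For the third, consider two cases.

If $r=2$, every $f\in\mathcal F$ has the form $f(w)=w^\top Qw$ with $Q$ symmetric. Then $\mathbb E|\nabla f|^2=4\|Q\|_F^2$ and $p^{-1}\sum_j|\nabla f(g_j)|^2=4\|QG\|_F^2/p$. So it suffices that $GG^\top\succeq\frac p4I$, which follows from (F2).

If $r\ge3$, then $JJ^\top\succeq\sum_jX_j$, where
$$X_j=p^{-1}\big(\langle\nabla f_\alpha(g_j),\nabla f_{\alpha'}(g_j)\rangle\big)_{\alpha,\alpha'}\,\mathbf 1\{|g_j|\le2\sqrt m\}.$$
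Applying (9) to the partial derivatives of a unit element of $\mathcal F$ gives $\|X_j\|\le Cm^{r-1}/p$. It also gives
$$\Big\|I-\sum_j\mathbb EX_j\Big\|\le C\,\mathbb E\big[(m+|g|^2)^{r-1}\mathbf 1\{|g|>2\sqrt m\}\big]=o(1).$$
By (F3) and (2), the third condition holds with probability $1-o(1)$.

*2) Construction of $P$.* Let $\chi(G)=\max\{0,1-\operatorname{dist}(G,\mathcal G)\}$, with distance in the Frobenius norm. On the support of $\chi$, the matrix $G/\sqrt m$ is regular.

By (9), a unit element $f\in\mathcal F$ satisfies $\|\nabla^2f(w)\|_F^2\le Cm^{r-2}$ for $|w|\le3\sqrt m$. If $G$ is in the support of $\chi$ and $G'$ is a nearest point of $\mathcal G$, it follows that
$$\|J(G)-J(G')\|^2\le Cm^{r-2}/p\le1/16.$$
So on this support $J$ has full row rank, and its pseudoinverse satisfies $\|J^+\|\le4$.

Let $\Pi=I-J^+J$ be the projection onto $\ker J$, and define $P=\chi\Pi$. This map is Lipschitz and has property 1. Moreover, $\mathbb E\operatorname{tr}P\ge(n-D)/2\ge n/4$.

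*3) The derivative of $P$.* We have
$$\partial_k\Pi=-J^+(\partial_kJ)\Pi-\big(J^+(\partial_kJ)\Pi\big)^\top,$$
so $\|\partial_k\Pi\|_F\le8\|\partial_kJ\|_F$ on the support of $\chi$. By (9),
$$\mathbb E\sum_k\|\partial_kJ\|_F^2=\sum_\alpha\mathbb E\|\nabla^2f_\alpha(g)\|_F^2\le rD.$$
Since $|\nabla\chi|\le1$ and $\|\Pi\|_F^2\le n$, we conclude that
$$\mathbb E\sum_k\|\partial_kP\|_F^2\le2n+128rD\le3n.\qquad\blacksquare$$

*Proof of Lemma 4:* After forming $\tilde A$, relabel the columns of $\hat A$ and change their signs so that $e_j=|\hat a_j-a_j|$ satisfies $\sum_je_j^2=p\,d^2(\hat A,A)$. Let $B_j$ be the closed ball of radius $4\delta$ about $\bar a_j$. Its points are within $6\delta$ of $a_j$. Hence the $2p$ balls $\pm B_j$ are disjoint, and always $|\tilde a_j-a_j|\le6\delta$. Note also that $\hat a_i\notin B_i$ implies $e_i\ge2\delta$. There are three cases.

- If $\tilde a_j=\hat a_j$, the error is $e_j$.
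- If $\hat a_j\notin B_j$, the error is at most $3e_j$.
- Otherwise $\tilde a_j=\pm\hat a_i\in B_j$ for some $i\ne j$. Then $\hat a_i\notin B_i$, so the error is at most $3e_i$.

By disjointness, each $i$ occurs in the third case for at most one $j$. Summing the squared errors proves the lemma. $\blacksquare$

*Proof of Lemma 5:* All statements below hold with probability $1-o(1)$. Property (P1) follows from (F2) and Gaussian tail bounds, which also give $\max_j\big||a_j|-1\big|=o(1)$.

*1) Properties (P2) and (P5).* The quantities involved are $Cp$-Lipschitz in $u$. It therefore suffices to treat an $m^{-2q}$-net of the sphere, which has $e^{O(mL)}$ points. Put $t=(mL^2)^{-1/q}$ and $\zeta_j=\langle a_j,u\rangle$. Call $j$ *large* if $|\zeta_j|>t$.

The variables $\zeta_j^q\mathbf 1\{|\zeta_j|\le t\}$ are bounded by $1/(mL^2)$ and have variance $O(m^{-q})$. By Bernstein's inequality and a union bound over the net, their sum differs from its mean by at most
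$$C\sqrt{pL/m^{q-1}}+C/L=o(1).$$
The same holds with $|\zeta_j|^q$ in place of $\zeta_j^q$. Truncation changes the means by $o(1)$, because $mt^2\ge m^{1/4}$.

Let $k=\lceil3/t^2\rceil$, so that $k\log p=o(m)$. By (F2) and a union bound, every $k$-column submatrix of $A$ has norm at most $1+o(1)$. Hence every $u$ has fewer than $k$ large indices, and $\sum_{j\text{ large}}\zeta_j^2\le1+o(1)$. It follows that
$$|\bar M(A)[u^q]|\le(1+o(1))\max_j|\zeta_j|^{q-2}+o(1),$$
$$\sum_j\phi(|\zeta_j|)\le(1+o(1))\,\omega+Cp/m^{q/2}+o(1).$$
These give (P2) and, in its range of $p$, (P5).

*2) Property (P3).* Condition on $a_j$, and put $e=a_j/|a_j|$. Let $w$ range over a $1/4$-net of the sphere with at most $9^m$ points. For $i\ne j$, the variables
$$\langle a_i,e\rangle^{q-2}\langle a_i,w\rangle^2\,\mathbf 1\{|\langle a_i,e\rangle|\le L/\sqrt m\}$$
are independent, with subexponential norm at most $CL^{q-2}m^{-q/2}$. By Bernstein's inequality, their centered sum is at most $CL^{q-2}m^{-q/2}\sqrt{pm}=C\beta/L$ in absolute value, except with probability $2e^{-3m}$. This allows a union bound over $w$ and $j$.

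The indicators all equal one, except with probability $2p^2e^{-L^2/2}$. Removing them changes the total mean by $O(pe^{-L^2/4})$. Finally, $\bar M$ subtracts $p$ copies of the mean rather than $p-1$, which contributes $O(m^{-q/2})$. The norm of a symmetric matrix is at most twice the maximum of the absolute value of its quadratic form on the net. So the matrix in (P3) has norm $O(\beta/L)$.

*3) Property (P4).* Let $s=q-1$, and choose $s$ disjoint blocks of $\lfloor m/s\rfloor$ coordinates. Let $\tilde u_j$ be the Kronecker product of the restrictions of $a_j$ to these blocks. It is a subvector of $a_j^{\otimes s}$, so $(A^\top A)^{\circ s}$ dominates the Gram matrix of the $\tilde u_j$. Also $|\tilde u_j|^2\ge(2s)^{-s}$ for all $j$.

The unit vectors $u_j=\tilde u_j/|\tilde u_j|$ satisfy the assumptions of (F5), and $\mathbb E\max_{i\ne j}\langle u_i,u_j\rangle^2\le C(L/m)^s$. Their Gram matrix is therefore within $C\sqrt{pL^{q}/m^{q-1}}=o(1)$ of $I$ in expectation. Markov's inequality gives (P4). $\blacksquare$

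*Proof of Lemma 6:* In this proof, constants do not depend on $\omega$. We take $\eta_0\le\omega$ and $m$ so large that $\beta\le\omega$. By (P1) and (P2), $\|\bar M(A)\|\le2$, and likewise for $B$.

*1) Matching the columns.* Let $b$ be a column of $B$, and put $u=b/|b|$. By (P3), $\bar M(B)[u^q]\ge1-C\omega$, and so $\bar M(A)[u^q]\ge1-C\omega$. By (P2), some $j$ has $|\langle a_j,u\rangle|\ge1-C\omega$. Thus $|b-a|\le C\sqrt\omega$, where $a=\pm a_j$.

If $q$ is odd, the sign is positive. Otherwise (P3) would give $\bar M(A)[u^q]\le-1+C\sqrt\omega$. So $a^{\otimes q}=a_j^{\otimes q}$ in all cases. By (P1), distinct columns of $B$ are matched with distinct indices $j$. We may therefore relabel $B$, and change signs if $q$ is even, so that $v_j=b_j-a_j$ satisfies $|v_j|\le C\sqrt\omega$ for all $j$.

*2) The first bound.* Fix $j$ and omit it from the notation. Put $H=\bar M(A)-a^{\otimes q}$ and $H'=\bar M(B)-b^{\otimes q}$. By (P3), $|H'[\,\cdot\,,b^{q-1}]|\le2\beta$. Expand $b=a+v$, and use (P3) for the terms of degree at most one in $v$ and $\|H\|\le C$ for the rest. This gives $|H[\,\cdot\,,b^{q-1}]|\le C(\beta+|v|^2)$.

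Since $b^{\otimes q}-a^{\otimes q}=M_q(B)-M_q(A)+H-H'$, we obtain
$$\big|\,|b|^{2(q-1)}b-\langle a,b\rangle^{q-1}a\,\big|\le C(\eta+\beta+|v|^2).$$
Substituting $a=b-v$, the vector on the left equals
$$|b|^{2(q-1)}v+(q-1)|b|^{2(q-2)}\langle v,b\rangle b+O(|v|^2).$$
Its linear part has norm at least $|v|/2$. For small $\omega$ the quadratic terms can be absorbed, so
$$\max_j|v_j|\le C(\eta+\beta). \tag{10}$$

*3) The second bound.* Assume (P4) and (P5). By (10), we have $\max_j|v_j|\le\omega$ when $\eta_0$ is small and $m$ is large. Let $V=B-A$, and consider the homogeneous polynomial
$$h(u)=\sum_i\langle v_i,u\rangle\langle a_i,u\rangle^{q-1}.$$
By (F1),
$$\sum_j\big(h(b_j)-h(a_j)\big)=\sum_i\big(M_q(B)-M_q(A)\big)[v_i,a_i^{q-1}]\le C\eta\sqrt p\,\|V\|_F. \tag{11}$$

For a unit vector $u$, put $t_i=\max\{|\langle a_i,u\rangle|,|\langle b_i,u\rangle|\}$. Then $|\langle v_i,u\rangle|\le\min\{2t_i,\omega\}$. Property (P5) for $A$ and $B$ gives $|h(u)|\le2\sum_i\phi(t_i)\le8\omega$. By (F1), $\|\nabla^2h\|\le C\omega$ on the ball of radius $2$. The left side of (11) is therefore at least $\sum_j\langle\nabla h(a_j),v_j\rangle-C\omega\|V\|_F^2$, where
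$$\sum_j\langle\nabla h(a_j),v_j\rangle=\sum_{i,j}\langle v_i,v_j\rangle\langle a_i,a_j\rangle^{q-1}+(q-1)\sum_{i,j}\langle v_i,a_j\rangle\langle a_i,v_j\rangle\langle a_i,a_j\rangle^{q-2}.$$

By (P4), the first sum is at least $(2q)^{-q}\|V\|_F^2$. The diagonal terms of the second sum are nonnegative. By (P1), its other terms total at most
$$(L/\sqrt m)^{q-2}\|A^\top V\|_F^2\le9L^{q-2}\,\frac p{m^{q/2}}\,\|V\|_F^2=o(1)\,\|V\|_F^2$$
in absolute value. For small $\omega$, (11) now gives $c\|V\|_F^2\le C\eta\sqrt p\,\|V\|_F$. Hence $d(B,A)\le\|V\|_F/\sqrt p\le C\eta$. $\blacksquare$
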